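# The Maximum Anonymity of a Chaum Mix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum anonymity of a Chaum mix that stores at most $b$ packets, for any number of Poisson users with any rates. It is given by a single-letter convex program and is attained by an explicit strategy. As $b\to\infty$, the gap to perfect anonymity is asymptotic to $2\Lambda/b^2$, where $\Lambda$ is a Dirichlet eigenvalue of a simplex. We also treat a strict delay limit $T$ in heavy traffic. For two users of equal rate $\lambda_0$, the model of Venkitasubramaniam and Anantharam, the gap is asymptotic to $\pi^2/(2\lambda_0^2T^2)$ nats. For general rates we find the constant exactly against an online eavesdropper, and within a factor of four against an offline one. Each converse follows from a one-packet relative-entropy inequality and a potential that telescopes.

## 1. Introduction and statement of results

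A mix, introduced by Chaum [1], is a relay that re-encrypts, delays and reorders the packets of several users. An eavesdropper sees who sent each incoming packet and when each outgoing packet leaves, and tries to attribute the outgoing packets to their senders. With unlimited storage and time, the mix can make the incoming traffic useless to her. The problem studied in [2, 3, 4] is how much anonymity remains possible when storage or time is limited.

We approach this problem through the difference between the numbers of packets that each user has put into the mix and taken out of it. A memory or delay limit confines this vector to a convex set. The mix can keep it there only by biasing its choice of the next sender, and the bias is exactly the anonymity that is lost.

There are $m\ge2$ users with rates $\lambda_i=\lambda p_i$, where $p$ is a fixed, strictly positive probability vector. Anonymity is the conditional entropy of the outgoing senders, in nats per packet, so perfect anonymity is $H(p)$. Let $A_{\rm mem}(b)$ and $A_{\rm del}(T)$ be the optimal values under memory limit $b$ and delay limit $T$, against an *offline* eavesdropper who sees all departure times. A superscript "on" refers to an *online* eavesdropper, who does not see later departure times. Section 2 gives the definitions.

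Let $V=\{x\in\mathbb R^m:\sum_ix_i=0\}$, and let $\partial_i$ be the derivative on $V$ along $e_i-p$. For a bounded open set $K\subset V$, put
$$
\Gamma(f)=\sum_ip_i(\partial_if)^2,\qquad
\Delta=\sum_ip_i\partial_i^2,\qquad
\Lambda(K)=\inf_{0\ne f\in C_c^\infty(K)}\frac{\int\Gamma(f)}{\int f^2}.
$$
Thus $\Lambda(K)$ is the first Dirichlet eigenvalue of $-\Delta$ on $K$. For $x\in V$ define the nonnegative numbers $\rho_\pm(x)=\max_i(\pm x_i/p_i)$ and $\rho(x)=\rho_+(x)+\rho_-(x)$. Three convex subsets of $V$ occur:
$$
K_{\rm mem}=\{\rho_-<1\},\qquad
K_{\rm del}=\{\rho<1\},\qquad
K_{\rm mid}=\{\rho_+<\tfrac12,\ \rho_-<\tfrac12\}.
$$

**Theorem 1.1 (Anonymity under memory and delay limits).**

(i) For every $b\ge1$,
$$
A_{\rm mem}(b)=A^{\rm on}_{\rm mem}(b)=H(p)-\min_R I(X;R+e_X).
$$
Here $X$ has law $p$, and $R$ ranges over random vectors independent of $X$ with values in $S_b=\{r\in\mathbb Z_{\ge0}^m:\sum_ir_i=b\}$.

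(ii) As $b\to\infty$,
$$
b^2\bigl(H(p)-A_{\rm mem}(b)\bigr)\longrightarrow2\Lambda(K_{\rm mem}).
$$

(iii) As $\lambda T\to\infty$,
$$
(\lambda T)^2\bigl(H(p)-A^{\rm on}_{\rm del}(T)\bigr)\longrightarrow2\Lambda(K_{\rm del}).
$$

(iv) As $\lambda T\to\infty$,
$$
2\Lambda(K_{\rm del})-o(1)\le(\lambda T)^2\bigl(H(p)-A_{\rm del}(T)\bigr)\le2\Lambda(K_{\rm mid})+o(1).
$$
The two constants differ by a factor of at most four, and they coincide for two users of equal rate.

**Corollary 1.2.** For two users,
$$
H(p)-A_{\rm mem}(b)\sim\frac{2\pi^2p_1p_2}{b^2},\qquad
H(p)-A^{\rm on}_{\rm del}(T)\sim\frac{\pi^2}{2\lambda_1\lambda_2T^2}.
$$
If $\lambda_1=\lambda_2$, the second formula also holds for $A_{\rm del}(T)$.

*Proof.* In the coordinate $x_1$ one has $\Delta=p_1p_2\,d^2/dx_1^2$. The sets $K_{\rm mem}$ and $K_{\rm del}$ are intervals of lengths $1$ and $2p_1p_2$. An interval of length $w$ has $\Lambda=\pi^2p_1p_2/w^2$. ∎

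For any number of users, Proposition 9.1 evaluates the constants up to universal factors.

### 1.1 Relation to earlier bounds

Venkitasubramaniam and Anantharam [2] introduced this measure of anonymity for two Poisson users of equal rate under a strict delay limit. Their upper and lower bounds agree to first order in light traffic. Corollary 1.2 gives the sharp behavior of the same model in heavy traffic.

Ghaderi and Srikant [3] studied a slotted model with an online eavesdropper. They reduced it to a dynamic program whose size is exponential in the delay, and solved the program for delays zero and one. Part (iii) uses their criterion with Poisson arrivals.

The closest work is that of Mishra and Venkitasubramaniam [4]. They proved that $A_{\rm mem}(b)=\log\bigl(2\cos\frac{\pi}{b+3}\bigr)$ for two users of equal rate. For general rates they showed that the gap is at least of order $b^{-2}$, and they attained this order when the $p_i$ are dyadic rationals. Parts (i) and (ii) give the exact optimum and the leading constant for all rates and any number of users.

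Several tools come from other problems:

- Li, Khisti and Mahajan [5] showed that the least leakage of a smart meter with a battery is $\min I(S-X;X)$, the minimum being over laws of the battery level $S$. The functional in (i) and the rule (4.2) are vector versions of their functional and policy.
- Soysal [6] bounds the capacity of the deletion channel by combining an identity of the form (4.1) with a telescoping potential. We use the same combination.
- The logarithmic substitution in Lemma 6.1 is the classical link between principal eigenvalues and stochastic control; see Holland [7].

We prove the versions that we need.

### 1.2 Outline of the proof

Section 3 writes the lost anonymity as a sum of divergences and bounds each term using a potential. Section 4 constructs the best potential on a finite set, and Section 5 deduces (i). Section 6 passes to large sets and proves (ii). Section 7 shows that a delay limit confines the count vector to approximately $\lambda T K_{\rm del}$. Section 8 constructs schedules that meet every deadline and finishes (iii) and (iv). Section 9 estimates the eigenvalues.

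## 2. Mix model, strategies, and anonymity

Packets arrive at the times $a_1<a_2<\cdots$ of a Poisson process of rate $\lambda$, and we set $a_0=0$. Their senders, or *labels*, $X_1,X_2,\ldots$ are i.i.d. with law $p$ and independent of $a=(a_k)$. Write $\mathcal A=(a,X)$ for the whole arrival process.

A strategy sends each packet exactly once, no earlier than its arrival. The $k$th departure has time $\tau_k$ and label $Y_k$; the mix chooses the order of simultaneous departures. Strategies are causal and may be randomized. That is, there is a seed $U$ independent of $\mathcal A$ such that the ordered departures up to any time $t$ are a function of $U$ and the arrivals up to $t$.

The two constraints are as follows.

- **Memory limit $b$.** At most $b$ packets remain after the departures at any instant. This implies $\tau_k\le a_{k+b}$.
- **Delay limit $T$.** Every packet leaves within time $T$ of its arrival. This implies $\tau_k\le a_k+T$.

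Write $Y^n=(Y_1,\ldots,Y_n)$, and likewise for other sequences. The offline and online anonymities of a strategy are
$$
\liminf_{n\to\infty}\frac1nH(Y^n\mid\mathcal A,\tau_1,\tau_2,\ldots)
\quad\text{and}\quad
\liminf_{n\to\infty}\frac1n\sum_{k=1}^nH(Y_k\mid\mathcal A,\tau^k,Y^{k-1}).
$$
The quantities in Theorem 1.1 are their suprema over admissible strategies. Since conditioning reduces entropy,
$$
H(Y^n\mid\mathcal A,\tau_1,\tau_2,\ldots)\le\sum_{k=1}^nH(Y_k\mid\mathcal A,\tau^k,Y^{k-1})\le H(Y^n\mid\mathcal A).\tag{2.1}
$$
Both converses below bound the last expression. Implied constants may always depend on $p$.

## 3. Entropy accounting and a one-packet inequality

For a word $x$, let $N(x)=\sum_je_{x_j}$ be its count vector. Fix an integer $b\ge0$ and any random label sequence $Y$. Define
$$
W_k=N(X^k)-N(Y^k),\qquad Z_k=N(X^{k+b})-N(Y^k)-bp.
$$
Both vectors lie in $V$, and $Z_k=Z_{k-1}+e_{X_{k+b}}-e_{Y_k}$. Put
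$$
\mathcal G_k=\sigma(a,X^{k+b},Y^k),\qquad
\delta_k=D\bigl(\mathcal L(Y_k\mid\mathcal G_{k-1},X_{k+b})\,\big\Vert\,p\bigr).
$$

**Lemma 3.1 (Lost anonymity).** For every $n$,
$$
H(Y^n\mid\mathcal A)\le nH(p)+\mathbb E\langle W_n,\log p\rangle-\sum_{k=1}^n\mathbb E\delta_k.\tag{3.1}
$$
Equality holds if, for each $k$, the law of $Y_k$ given $(\mathcal A,Y^{k-1})$ depends only on $(X^{k+b},Y^{k-1})$.

*Proof.* We have
$$
H(Y_k\mid\mathcal A,Y^{k-1})\le H(Y_k\mid\mathcal G_{k-1},X_{k+b})=\mathbb E[-\log p_{Y_k}]-\mathbb E\delta_k,
$$
with equality under the stated condition. Sum over $k$ and use
$$
-\sum_{k\le n}\log p_{Y_k}=-\sum_{k\le n}\log p_{X_k}+\langle W_n,\log p\rangle.\qquad∎
$$

For a potential $h:V\to\mathbb R\cup\{+\infty\}$ and a point $z$ where it is finite, define
$$
\mathcal Bh(z)=-\sum_ip_i\log\sum_jp_je^{-h(z+e_i-e_j)}-h(z).
$$

**Lemma 3.2 (One-packet bound).** Suppose that $h(Z_{k-1})$ and $h(Z_k)$ are bounded. On any event of $\mathcal G_{k-1}$ on which $X_{k+b}$ has conditional law $p$,
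$$
\mathbb E\bigl[\delta_k+h(Z_k)-h(Z_{k-1})\mid\mathcal G_{k-1}\bigr]\ge\mathcal Bh(Z_{k-1}).\tag{3.2}
$$
Equality holds if $Y_k=j$ has conditional probability proportional to $p_je^{-h(s-e_j)}$, where $s=Z_{k-1}+e_{X_{k+b}}$.

*Proof.* Condition on $\mathcal G_{k-1}$ and $X_{k+b}$, and let $\nu$ be the law of $Y_k$. Put $M=\sum_jp_je^{-h(s-e_j)}$ and $\nu^*_j=p_je^{-h(s-e_j)}/M$. Since $h(Z_k)$ is finite, the support of $\nu$ lies in that of $\nu^*$. Then
$$
D(\nu\Vert p)+\sum_j\nu_jh(s-e_j)=D(\nu\Vert\nu^*)-\log M\ge-\log M.
$$
Average over $X_{k+b}$ and subtract $h(Z_{k-1})$. ∎

## 4. An affine minorant and the optimal potential

Let $\mathbb L=V\cap\mathbb Z^m$. Call two points *adjacent* if they differ by $e_i-e_j$ for some $i\ne j$. For a finitely supported law $\mu$ on a translate of $\mathbb L$, set
$$
(F\mu)(s)=\sum_ip_i\mu(s-e_i),\qquad J(\mu)=H(F\mu)-H(\mu).
$$
If $R\sim\mu$ is independent of $X\sim p$, then $J(\mu)=I(X;R+e_X)\ge0$. For a finite set $S$, let $J(S)$ be the minimum of $J$ over laws on $S$. It does not change when $S$ is translated.

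For a strictly positive law $q$ on $S$, define
$$
g_q(r)=\log q(r)-\sum_ip_i\log(Fq)(r+e_i),\qquad r\in S.
$$
If $S\subset V$ and $h=-\log q$, with $h=+\infty$ outside $S$, then $g_q=\mathcal Bh$ on $S$.

**Lemma 4.1 (Affine minorant).** For every law $\mu$ on $S$,
$$
J(\mu)-\langle\mu,g_q\rangle=D(\mu\Vert q)-D(F\mu\Vert Fq)\ge0.\tag{4.1}
$$
In particular, $J(q)=\langle q,g_q\rangle$ and $J(S)\ge\min_Sg_q$.

*Proof.* We have $\langle\mu,g_q\rangle=\sum\mu\log q-\sum F\mu\log Fq$. Subtracting this from $J(\mu)$ gives the identity. The inequality is data processing for the Markov kernel $F$. ∎

**Lemma 4.2 (Optimal potential).** Let $S$ be finite and connected, and let $q$ minimize $J$ on $S$. Then $q$ is strictly positive and $g_q\equiv J(S)$. Moreover, $0\le-\log q\le C|S|$ on $S$, where $C$ depends only on $p$.

*Proof.* Suppose that $q$ vanishes somewhere. By connectivity, some $r\in S$ with $q(r)=0$ is adjacent to the support of $q$. Hence
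$$
\beta=\sum_{i:\,(Fq)(r+e_i)=0}p_i<1.
$$
Let $q_\varepsilon$ be the mixture of $q$ and the point mass at $r$, with weights $1-\varepsilon$ and $\varepsilon$. Then
$$
H(q_\varepsilon)=H(q)+\varepsilon\log\tfrac1\varepsilon+O(\varepsilon),\qquad
H(Fq_\varepsilon)=H(Fq)+\beta\varepsilon\log\tfrac1\varepsilon+O(\varepsilon).
$$
So $J(q_\varepsilon)<J(q)$ for small $\varepsilon$, a contradiction.

The gradient of $J$ at a positive law $q$ is $g_q$. At an interior minimum this gradient is constant, and the constant is $\langle q,g_q\rangle=J(S)$.

Finally, let $r$ and $r'=r+e_i-e_j$ belong to $S$, and put $p_*=\min_lp_l$. We have $(Fq)(r+e_i)\ge p_*q(r')$, and $(Fq)(r+e_l)\ge p_*q(r)$ for every $l$. Thus $g_q(r)\ge0$ implies
$$
p_i\log\frac{q(r)}{q(r')}\ge\log p_*.
$$
Apply this along a path from a point where $q\ge1/|S|$. ∎

The *label rule of $S$* is the following. From the state $r\in S$ and the incoming label $i$, form $s=r+e_i$. Using fresh randomness, choose the outgoing label $j$ with probability
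$$
\frac{p_j\,q(s-e_j)}{(Fq)(s)},\tag{4.2}
$$
and move to $s-e_j$, which lies in $S$. This is the equality case of Lemma 3.2 for $h=-\log q$.

## 5. The exact optimum under a memory limit

*Proof of Theorem 1.1(i).* The set $S=S_b-bp\subset V$ is connected. Take $q$ from Lemma 4.2 and put $h=-\log q$.

Consider any strategy with memory limit $b$. Since $\tau_k\le a_{k+b}$, the first $k$ departing packets are among the first $k+b$ arrivals. Hence $Z_k\in S$.

By causality, $Y^{k-1}$ is a function of $(U,a,X^{k-1+b})$. So $X_{k+b}$ is independent of $\mathcal G_{k-1}$, and (3.2) applies at every step with right side $J(S_b)$. Summing gives
$$
\sum_{k=1}^n\mathbb E\delta_k\ge nJ(S_b)+\mathbb Eh(Z_0)-\mathbb Eh(Z_n).
$$
The potential is bounded on $S$, and $\|W_n\|_1\le2b$. By (3.1),
$$
H(Y^n\mid\mathcal A)\le n\bigl(H(p)-J(S_b)\bigr)+O_b(1).
$$

For achievability, hold the first $b$ packets. At each later arrival, send one packet whose label is chosen by (4.2). Such a packet is present because the next state lies in $S$. The departure times are functions of $\mathcal A$, so (2.1) holds with equality. So do (3.1) and (3.2). Both anonymities therefore equal $H(p)-J(S_b)$. ∎

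**Remark 5.1 (Two users).** Index $S_b$ by the number $r$ of stored packets of user 1, and put $x_r=q(r)/q(r-1)$. The equation $g_q\equiv J$ becomes the scalar recursion
$$
(p_1+p_2x_{r+1})^{p_1}\,(p_2+p_1/x_r)^{p_2}=e^{-J},\qquad0\le r\le b,
$$
with $1/x_0=x_{b+1}=0$. By Lemma 4.1, any solution with $x_1,\ldots,x_b>0$ has $J=J(S_b)$.

For equal rates, take $q(r)\propto\sin((r+1)\alpha)\sin((r+2)\alpha)$ with $\alpha=\pi/(b+3)$. This gives $J=-\log\cos\alpha$, which is the formula of [4].

## 6. Smooth potentials and test laws

Let $K\subset V$ be bounded, open and convex, with $0\in K$. Scaling gives $\Lambda(cK)=c^{-2}\Lambda(K)$. The vectors $e_i-p$ span $V$, so $\Delta$ is elliptic. We use the standard fact that there is a positive $u\in C^\infty(K)$ with $-\Delta u=\Lambda(K)u$; see [8, Ch. 8].

**Lemma 6.1 (Smooth potential).** For every $c>1$ there is $\varphi\in C_c^\infty(V)$ such that $h_L(z)=\varphi(z/L)$ satisfies
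$$
\mathcal Bh_L(z)=\frac{2\Lambda(K)}{c^4L^2}+O_{c,K}(L^{-3})
$$
uniformly for $z\in cL\overline K$, as $L\to\infty$.

*Proof.* First take any $\varphi\in C_c^\infty(V)$. Put $x=z/L$ and $t_{ij}=h_L(z+e_i-e_j)-h_L(z)$. Taylor's formula gives
$$
t_{ij}=L^{-1}(\partial_i-\partial_j)\varphi(x)+\tfrac12L^{-2}(\partial_i-\partial_j)^2\varphi(x)+O(L^{-3}).
$$
Regard $i$ and $j$ as independent with law $p$. Then
$$
-\log\mathbb E_je^{-t_{ij}}=\mathbb E_jt_{ij}-\tfrac12\operatorname{Var}_jt_{ij}+O(L^{-3}).
$$
Since $\sum_ip_i\partial_i=0$, averaging over $i$ yields
$$
\mathcal Bh_L(z)=L^{-2}\bigl(\Delta\varphi-\tfrac12\Gamma(\varphi)\bigr)(x)+O(L^{-3}).
$$

Now let $u$ be the positive eigenfunction of $c^2K$. Choose $\varphi$ equal to $-2\log u$ near the compact set $c\overline K\subset c^2K$. There,
$$
\Delta\varphi-\tfrac12\Gamma(\varphi)=-2\Delta u/u=2c^{-4}\Lambda(K).\qquad∎
$$

**Lemma 6.2 (Test laws).** Let $0\ne f\in C_c^\infty(V)$. Let $\mu_L$ be the law proportional to $f(z/L)^2$ on any translate of $\mathbb L$ in $V$. Then
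$$
\limsup_{L\to\infty}L^2J(\mu_L)\le2\,\frac{\int\Gamma(f)}{\int f^2}.
$$

*Proof.* For $t\in\mathbb R^m$ put
$$
\Psi(t)=\sum_ip_it_i^2\log\frac{t_i^2}{\sum_jp_jt_j^2},\qquad\Psi(0)=0.
$$
Define $t(x)_i=f\bigl(x-(e_i-p)/L\bigr)$. The definition of $J$ gives
$$
J(\mu_L)=\frac{\sum_x\Psi(t(x))}{\sum_yf(y)^2},
$$
where each sum runs over a translate of $\mathbb L/L$. Only points of a fixed bounded set contribute.

The inequality $\log w\le w-1$ and the factorization of $t_i^2-t_j^2$ show that, for $t\ne0$,
$$
\Psi(t)\le\frac{\operatorname{Var}_p(t^2)}{\mathbb E_pt^2}\le\frac{4\max_it_i^2}{\mathbb E_pt^2}\operatorname{Var}_p(t)\le\frac4{p_*}\operatorname{Var}_p(t).
$$
Hence $L^2\Psi(t(x))\le(4/p_*)\Gamma(f)(x)+O(1/L)$ everywhere.

Fix $\eta>0$. Where $|f(x)|\ge\eta$, expanding the logarithm gives the sharper estimate
$$
L^2\Psi(t(x))=2\Gamma(f)(x)+O_\eta(1/L).
$$
Interpolate between the two bounds with a continuous cutoff, and pass to the limit in the Riemann sums. This gives
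$$
\Bigl(\int f^2\Bigr)\limsup_LL^2J(\mu_L)\le2\int\Gamma(f)+\frac4{p_*}\int_{|f|\le2\eta}\Gamma(f).
$$
The last integral tends to zero with $\eta$, because $\nabla f=0$ almost everywhere on $\{f=0\}$. ∎

*Proof of Theorem 1.1(ii).* The set $S=S_b-bp$ is the intersection of $b\overline{K}_{\rm mem}$ with a translate of $\mathbb L$. Apply Lemma 6.2 with $L=b$ and $f\in C_c^\infty(K_{\rm mem})$, and minimize over $f$. This gives $\limsup b^2J(S_b)\le2\Lambda(K_{\rm mem})$.

Conversely, take $h_b$ from Lemma 6.1 and let $q\propto e^{-h_b}$ on $S$. Then $g_q\ge\mathcal Bh_b$ on $S$, since restricting to $S$ only removes terms from the inner sums. Lemma 4.1 gives $\liminf b^2J(S_b)\ge2c^{-4}\Lambda(K_{\rm mem})$. Let $c\downarrow1$. ∎

## 7. Regular traffic and the delay converse

From now on $L=\lambda T$. Fix $0<\eta<1/10$. Call a finite interval $I$ of nonnegative integers *regular* if, whenever $\ell'\le\ell$ belong to $I$ and $\ell-\ell'\le8L$,
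$$
\begin{aligned}
\bigl|\lambda(a_\ell-a_{\ell'})-(\ell-\ell')\bigr|&\le\eta L,\\
\Bigl|\frac{N_i(X^\ell)-N_i(X^{\ell'})}{p_i}-(\ell-\ell')\Bigr|&\le\eta L\qquad(1\le i\le m).
\end{aligned}\tag{7.1}
$$
Each condition concerns a sum of at most $8L$ i.i.d. variables with an exponential moment. Chernoff's bound and a union bound give $\kappa=\kappa(\eta,p)>0$ with
$$
\mathbb P(I\text{ is not regular})=O\bigl(|I|\,Le^{-\kappa L}\bigr).\tag{7.2}
$$

In this section we use the notation of Section 3 with $b=\lceil2L\rceil$.

**Lemma 7.1 (Confinement).** Let $L$ be large, and suppose that $[k-4L,k+4L]\cap\mathbb Z_{\ge0}$ is regular. Then $a_k+T<a_{k+b}$, and every strategy with delay limit $T$ has $\rho(Z_k)\le(1+6\eta)L$.

*Proof.* The first assertion follows from (7.1), as does $\rho(Z_k-W_k)\le2\eta L$. Since $\rho$ is subadditive, it remains to show that $\rho(W_k)\le(1+4\eta)L$. We may assume $k\ge1$.

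Number the packets in order of arrival. Let $\ell_+$ be the largest number among the first $k$ departures. Let $\ell_-+1$ be the smallest number not among them. Then $\ell_-\le k\le\ell_+$, and coordinatewise
$$
N(X^{\ell_-})\le N(Y^k)\le N(X^{\ell_+}).\tag{7.3}
$$
The delay limit gives
$$
a_k\le a_{\ell_+}\le\tau_k\le\min(a_k,a_{\ell_-+1})+T.
$$
By (7.1), both $\ell_-$ and $\ell_+$ therefore lie within $b$ of $k$. A second use of (7.1) gives $\ell_+-\ell_-\le(1+\eta)L+1$.

From (7.3) and (7.1),
$$
\rho_-(W_k)\le\ell_+-k+\eta L,\qquad\rho_+(W_k)\le k-\ell_-+\eta L.
$$
Adding these gives $\rho(W_k)\le(1+3\eta)L+1$, which suffices for large $L$. ∎

**Proposition 7.2 (Delay converse).**
$$
\liminf_{L\to\infty}L^2\bigl(H(p)-A^{\rm on}_{\rm del}(T)\bigr)\ge2\Lambda(K_{\rm del}).
$$

*Proof.* Take $h_L$ from Lemma 6.1 with $K=K_{\rm del}$ and $c=1+6\eta$. For an admissible strategy, let
$$
E_k=\{a_k+T<a_{k+b}\}\cap\{\rho(Z_k)\le cL\}\in\mathcal G_k.
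$$
By Lemma 7.1 and (7.2), $\mathbb P(E_k^c)=O(L^2e^{-\kappa L})$, uniformly in $k$ and in the strategy.

The event $\{a_k+T<a_{k+b}\}$ depends only on $a$. On it, causality makes $Y^k$ a function of $(U,a,X^{k+b})$. Hence, on $E_k$, the label $X_{k+b+1}$ has conditional law $p$ given $\mathcal G_k$.

Apply (3.2) on $E_{k-1}$. On its complement, use $\delta_k\ge0$ and $|h_L(Z_k)-h_L(Z_{k-1})|=O_\eta(1/L)$. We obtain
$$
\mathbb E\bigl[\delta_k+h_L(Z_k)-h_L(Z_{k-1})\bigr]\ge\frac{2\Lambda(K_{\rm del})}{c^4L^2}-O_\eta(L^{-3}).
$$
Sum over $k\le n$. The potential terms telescope to a bounded quantity.

Also, $\|W_n\|_1$ is at most twice the number of arrivals in $(a_n,a_n+T]$, so $\mathbb E\|W_n\|_1\le2L$. Insert these bounds in (3.1) and (2.1), divide by $n$, and let $n\to\infty$. Finally let $L\to\infty$ and then $\eta\to0$. ∎

## 8. A delay-limited strategy and completion of the proof

**Proposition 8.1 (Delay achievability).**
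$$
\limsup_{L\to\infty}L^2\bigl(H(p)-A^{\rm on}_{\rm del}(T)\bigr)\le2\Lambda(K_{\rm del}),
$$
$$
\limsup_{L\to\infty}L^2\bigl(H(p)-A_{\rm del}(T)\bigr)\le2\Lambda(K_{\rm mid}).
$$

*Proof.* Take $K=K_{\rm del}$ in the online case and $K=K_{\rm mid}$ in the offline case. Put $\gamma=1-5\eta$. Let $S$ be the connected component of $0$ in $\mathbb L\cap\gamma LK$.

Every $z\in\mathbb L$ can be joined to $0$ by a path of adjacent points that stays within a bounded distance of the segment $[0,z]$. So, for fixed $f\in C_c^\infty(\gamma K)$ and large $L$, convexity shows that $S$ contains every lattice point of $L\operatorname{supp}f$. Lemma 6.2 gives
$$
\limsup_LL^2J(S)\le2\gamma^{-2}\Lambda(K).\tag{8.1}
$$

Divide the arrivals into epochs of $n=\lceil L^{m+3}\rceil$ packets. The mix uses independent seeds in different epochs and is empty at the end of each. We describe one epoch, numbering its packets from $1$ to $n$.

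*The planned labels.* Start the label rule of $S$ at $W_0=0$ and feed it $X_1,X_2,\ldots$. It produces planned labels $\widetilde Y_k$, with $\widetilde Y_k$ known at time $a_k$. Its states are
$$
W_k=N(X^k)-N(\widetilde Y^k)\in S.
$$
Put $n'=n-\lceil L\rceil$. Lemmas 3.1 and 3.2 hold with equality for $\widetilde Y$, with $b=0$. Since $|S|=O(L^m)$ and $\|W_k\|_1=O(L)$, Lemma 4.2 gives
$$
H(\widetilde Y^{n'}\mid\mathcal A)\ge n'\bigl(H(p)-J(S)\bigr)-O(L^m).\tag{8.2}
$$

*The schedule.* Put $s_k=\rho_-(W_{k-1})$ in the online case and $s_k=\gamma L/2$ in the offline case. In both cases, $W_{k-1}\in\gamma LK$ implies
$$
\rho_-(W_{k-1})\le s_k\le\gamma L-\rho_+(W_{k-1}).\tag{8.3}
$$
Let $c_k=\lceil s_k+2\eta L\rceil$ and $\ell_k=\max_{j\le k}(j+c_j)$. For large $L$ we have $k<\ell_k\le k+L$. The mix acts as follows.

1. If $\ell_k\le n$, its $k$th departure is the oldest stored packet with label $\widetilde Y_k$, sent at time $a_{\ell_k}$.
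2. At time $a_n$ it then sends all remaining packets in order of arrival.
3. If a planned packet is missing, or a stored packet reaches age $T$, it *aborts*. It sends everything at once and forwards the rest of the epoch without delay.

This strategy is causal and always meets the delay limit.

*A regular epoch does not abort.* Suppose that $\{0,\ldots,n\}$ is regular and $L$ is large. If $\ell_k\le n$, then (7.1) and (8.3) give, for every $i$,
$$
N_i(X^{k+c_k})-N_i(\widetilde Y^k)\ge W_{k-1,i}-1+p_i(c_k-\eta L)\ge p_i\eta L-1\ge0.
$$
So every planned packet is present when it is needed.

To check the deadlines, put $t_j=\lceil\rho_+(W_{j-1})+\eta L\rceil$. By (7.1),
$$
N(X^{j-1-t_j})\le N(\widetilde Y^{j-1})\qquad\text{whenever }j-1-t_j\ge0.
$$
Each user's packets leave in order of arrival. Hence a packet that is not among the first $j-1$ planned departures has number at least $j-t_j$.

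For the $k$th planned departure, choose $j\le k$ with $\ell_k=j+c_j$. For a packet sent in step 2, choose the first $j$ with $j+c_j>n$. In either case the packet has a number $\sigma\ge j-t_j$, and it leaves at a time $a_\ell$ with $\ell\le j+c_j$. By (8.3),
$$
\ell-\sigma\le c_j+t_j\le(\gamma+3\eta)L+2.
$$
By (7.1), its delay is at most $((1-\eta)L+2)/\lambda<T$.

*The anonymity.* Given $\mathcal A$, the epochs are independent, and it is determined which of them are regular. In a regular epoch, $Y^{n'}=\widetilde Y^{n'}$. Moreover:

- In the offline case $c_k$ is constant, so all departure times of the epoch are functions of $\mathcal A$.
- In the online case, for $k\le n'$, the times $\tau^k$ are functions of $(\mathcal A,\widetilde Y^{k-1})$.

Thus, under the relevant criterion, the departure times give no further information in a regular epoch. We count zero entropy for an irregular epoch. Each epoch then contributes at least
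$$
H(\widetilde Y^{n'}\mid\mathcal A)-n\log m\cdot\mathbb P(\text{the epoch is not regular}).
$$
By (8.2) and (7.2), the anonymity per packet is at least $H(p)-J(S)-O_\eta(L^{-3})$. Apply (8.1) and let $\eta\to0$. ∎

*Proof of Theorem 1.1(iii) and (iv).* The displayed bounds follow from Propositions 7.2 and 8.1, together with $A_{\rm del}\le A^{\rm on}_{\rm del}$.

Since $\rho_\pm\le\rho$, we have $\frac12K_{\rm del}\subset K_{\rm mid}$. Hence $\Lambda(K_{\rm mid})\le4\Lambda(K_{\rm del})$. For two users of equal rate, $\rho_+=\rho_-$, so $K_{\rm mid}=K_{\rm del}$. ∎

## 9. The size of the constants

**Proposition 9.1 (Dependence on the rates).** Suppose that $p_1$ is the largest entry of $p$. Put
$$
P=\Bigl(\sum_{i\ge2}p_i^{1/3}\Bigr)^3,\qquad Q=\sum_{i\ge1}\frac1{p_i}.
$$
Then
$$
\frac P8\le\Lambda(K_{\rm mem})\le\pi^2P,\qquad\frac Q{32}\le\Lambda(K_{\rm del})\le\pi^2Q.
$$

*Proof.* If $f$ is the restriction to $V$ of a function on $\mathbb R^m$ with partial derivatives $f_i$, then $\Gamma(f)=\sum_ip_if_i^2-(\sum_ip_if_i)^2$. For $\varphi\in C^\infty(K)$ and $f\in C_c^\infty(K)$, integration by parts gives
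$$
0\le\int\sum_ip_i(\partial_if+f\partial_i\varphi)^2=\int\Gamma(f)-\int f^2\bigl(\Delta\varphi-\Gamma(\varphi)\bigr).
$$
Hence $\Lambda(K)\ge\inf_K(\Delta\varphi-\Gamma(\varphi))$. Note also that $1-p_i\ge\frac12$ for $i\ge2$.

On $K_{\rm mem}$, the numbers $y_i=x_i+p_i$ are positive and sum to one. Take $\varphi=-\frac12\sum_i\log y_i$. Direct calculation and Hölder's inequality give
$$
\Delta\varphi-\Gamma(\varphi)\ge\frac14\sum_i\frac{p_i(1-p_i)}{y_i^2}\ge\frac14\Bigl(\sum_i\bigl(p_i(1-p_i)\bigr)^{1/3}\Bigr)^3\ge\frac P8.
$$
For the upper bound, $K_{\rm mem}$ contains the box $\{0<y_i<w_i,\ i\ge2\}$ with $w_i=(p_i/P)^{1/3}$. A product of sines on this box gives $\Lambda(K_{\rm mem})\le\pi^2\sum_{i\ge2}p_i/w_i^2=\pi^2P$.

On $K_{\rm del}$ we have $|x_i|<p_i$. Take $\varphi=\sum_{i\ge2}x_i^2/(8p_i^2)$. Then
$$
\Delta\varphi-\Gamma(\varphi)\ge\sum_{i\ge2}\Bigl(\frac1{8p_i}-\frac1{16p_i}\Bigr)\ge\frac Q{32}.
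$$
For the upper bound, let $G$ be smooth with compact support in $\prod_i(0,p_i)$. Define
$$
f(x)=\Bigl(\int_{\mathbb R}G(x+tp)^2\,dt\Bigr)^{1/2},\qquad x\in V.
$$
This function is Lipschitz and has compact support in $K_{\rm del}$, so it is an admissible test function. The derivative of $G^2$ along $p$ integrates to zero in $t$. By the Cauchy–Schwarz inequality, $(\partial_if)^2\le\int G_i(x+tp)^2\,dt$ almost everywhere. Therefore
$$
\Lambda(K_{\rm del})\le\inf_G\frac{\int\sum_ip_iG_i^2}{\int G^2}=\pi^2Q.\qquad∎
$$

## 10. Consequences, limitations, and open questions

The least memory that brings a mix within $\varepsilon$ nats of perfect anonymity is asymptotic to $\sqrt{2\Lambda(K_{\rm mem})/\varepsilon}$. By comparison, a mix that shuffles batches of $b+1$ packets reveals the count vector of each batch. It loses $(\frac{m-1}2+o(1))\frac{\log b}b$ nats per packet. The rule (4.2) reduces this to order $b^{-2}$, and it depends only on the numbers of stored packets of each user.

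Proposition 9.1 shows that the two constraints respond differently to a rare user. Under a memory limit, such a user changes $P$ only slightly. Under a delay limit, the leading constant grows like the reciprocal of that user's share of the traffic. For $m$ users of equal rate, both constants have order $m^2$.

The memory-limited problem is solved for every $b$, but the delay results are asymptotic and keep $p$ fixed. For an offline eavesdropper, we have identified the delay constant only for two users of equal rate. In the other cases, our schedule for the full domain $K_{\rm del}$ adapts its departure times to earlier labels, and these times can reveal information afterwards. We do not determine where the offline constant lies between $2\Lambda(K_{\rm del})$ and $2\Lambda(K_{\rm mid})$.
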